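\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\qb}[2]{{\binom{#1}{#2}}_q}
\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noi{\bf Proof. }}
\newcommand{\eprf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A $q$-analog of the weighted $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_q(n)$ be the lattice of subspaces of $\F_q^n$. Attach two weights $x_p,y_p$ to each one-dimensional subspace $p$, and let $x(X),y(X)$ be the total weights contained in a subspace $X$. Consider the $B_q(n)\times B_q(n)$ matrix whose nonzero entries are
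\[
M(X,Y)=\begin{cases}
x(Y)-x(X)&\text{if $Y$ covers $X$,}\\
q^{-\dim Y}(y(X)-y(Y))&\text{if $X$ covers $Y$,}\\
x(X)-y(X)&\text{if $X=Y$.}
\end{cases}
\]
Constant weights give the matrix of Ghosh and Srinivasan and its deformation by Terwilliger. For a large class of weights, which we call layered, we prove that in suitable coordinates the eigenvalues are
\[
x(Z^\perp)-y(Z),\qquad Z\in B_q(n).
\]
Conversely, if the weights are indeterminates attached to the blocks of two comparable partitions, then the eigenvalues are linear forms only when the weights are layered. Comparability can be dropped for $q=2$, and cannot be dropped when $q$ is not prime. For constant weights we give a closed formula for an eigenbasis indexed by subspaces. We also obtain a $q$-analog, in $2n$ weights, of the Martin--Reiner--Bernardi formula for the rooted forests of the $n$-cube.
\end{abstract}

\section{Introduction}

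The $n$-cube keeps its explicit spectrum when each direction $i$ is given its own up weight $x_i$ and its own down weight $y_i$. The Laplacian eigenvalues are then the linear forms $\sum_{i\in J}(x_i+y_i)$, for $J\seq[n]=\{1,\ldots,n\}$ (see {\bf\cite{be,mr}}). In this paper we find a $q$-analog of this fact, examine how far it can be extended, and apply it to the enumeration of rooted spanning forests.

Fix a prime power $q$, put $V=\F_q^n$, and write $(k)_q=(q^k-1)/(q-1)$. Let $B_q(n)$ be the lattice of subspaces of $V$ and $B_q(n,k)$ the set of those of dimension $k$. Subspaces of dimension $1,2,3$ are called {\em points}, {\em lines} and {\em planes}. We often regard a subspace as the set of its points. For $i\le n$ we identify $\F_q^i$ with the span of the standard basis vectors $e_1,\ldots,e_i$, and $Z^\perp$ denotes the subspace orthogonal to $Z$ under the form $u\cdot v=\sum u_iv_i$.

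Ghosh and Srinivasan {\bf\cite{gs}} introduced the matrix $M_q(n)$ whose $(X,Y)$ entry is $q^{\dim X}$ if $Y$ covers $X$, is $1$ if $X$ covers $Y$, and is $0$ otherwise. Their main theorem says that its eigenvalues are $(n-k)_q-(k)_q$, with multiplicity $\qb{n}{k}$. Terwilliger showed that $M_q(n)$ is $Q$-polynomial {\bf\cite{t1}} and extended the theory to a family with one free parameter $\varphi>0$ {\bf\cite{t2}}, for which Srinivasan {\bf\cite{s2}} constructed an eigenbasis. A connection with dual polar graphs is given in {\bf\cite{bpv}}. The entries of these matrices depend only on dimensions, so they correspond to a cube in which all directions have the same weights.

We take the points of $V$ as the directions. A {\em weight} is a complex function $p\mapsto x_p$ on the points, and we put $x(X)=\sum_{p\in X}x_p$. Given two weights $x,y$, define the $B_q(n)\times B_q(n)$ matrix $M(x,y)$ by
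\begin{equation}\label{def}
M(x,y)(X,Y)=\begin{cases}
x(Y)-x(X)&\text{if $Y$ covers $X$,}\\
q^{-\dim Y}(y(X)-y(Y))&\text{if $X$ covers $Y$,}\\
x(X)-y(X)&\text{if $X=Y$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For positive weights the off-diagonal entries are the rates of the following walk. A point $p\notin X$ is added to $X$ at rate $x_p$. A point $p\in X$ is removed at rate $y_p$, by passing to a uniformly chosen one of the $q^{\dim X-1}$ hyperplanes of $X$ that miss $p$. In particular, every row of $M(x,y)$ has sum $x(V)$. For constant weights, $M(1,1)=M_q(n)$, and $M(\varphi,1)+\frac{\varphi-1}{q-1}I$ is Terwilliger's matrix.

Call the pair $(x,y)$ {\em layered} along a chain of subspaces $0=V_0\seq V_1\seq\cdots\seq V_r=V$ if, for each $i$,
\begin{itemize}
\item for $p\in V_i\sm V_{i-1}$, the values $x_p$ and $y_p$ depend only on $p+V_{i-1}$;
\item at least one of $x,y$ is constant on $V_i\sm V_{i-1}$.
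\end{itemize}
The pair is {\em layered} if there is such a chain. There are two extreme cases. In the first, one weight is constant and the other is completely arbitrary. In the second, $(x_p,y_p)=(x_i,y_i)$ for $p\in\F_q^i\sm\F_q^{i-1}$, where the $2n$ numbers $x_i,y_i$ are arbitrary. We call these {\em flag weights}. A change of basis of $V$ permutes the rows and columns of $M(x,y)$ simultaneously, so we lose nothing by taking each $V_i$ to be some $\F_q^{n_i}$.

\begin{theorem}\label{main}
Let $(x,y)$ be layered along a chain of subspaces $V_i=\F_q^{n_i}$. Then the eigenvalues of $M(x,y)$, listed with algebraic multiplicity, are
\[
x(Z^\perp)-y(Z),\qquad Z\in B_q(n).
\]
\end{theorem}

The proof has three steps. In Section 2 we put $M(x,y)$, for arbitrary weights, in block triangular form. This already gives the eigenvalues found in {\bf\cite{gs,t2}}. In Section 3 we triangularize the blocks for layered weights, and in Section 4 we identify the diagonal entries.

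It is natural to ask whether any other weights have linear eigenvalues. Let $\cS,\cT$ be partitions of the set of points. Their {\em generic weights} $x,y$ are obtained by taking independent indeterminates, one for each block of $\cS$ and one for each block of $\cT$, and letting $x_p$ and $y_p$ be those of the two blocks containing $p$. Say that $M(x,y)$ {\em splits} if $\det(tI-M(x,y))$ is a product of linear forms over $\C$. This is property L of Motzkin and Taussky {\bf\cite{mt}}. The next result is proved in Section 5.

\begin{theorem}\label{conv}
Let $x,y$ be the generic weights of $\cS,\cT$.

(i) Suppose that one of $\cS,\cT$ refines the other, or that $q=2$. Then $M(x,y)$ splits if and only if $(x,y)$ is layered.

(ii) Suppose that $q$ is prime. Then $(x,y)$ is layered if and only if $M(x,y)$ splits and so does the matrix of the restriction of $(x,y)$ to each line.

(iii) If $q$ is not prime and $n\ge2$, there are $\cS,\cT$ for which $M(x,y)$ splits although $(x,y)$ is not layered.
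\end{theorem}

Part (i) shows that both extreme cases above are best possible. If every point has its own up weight, splitting forces $y$ to be constant. If $\cS=\cT$, splitting forces $x,y$ to be flag weights in some basis. We have not been able to decide whether the hypothesis on lines in (ii) is redundant when $q$ is an odd prime and $n\ge3$.

We turn to eigenvectors. The orthogonal eigenbases of {\bf\cite{gs,s2}} are built recursively and are indexed by sequences of characters. Both papers remark on the lack of a natural indexing by subspaces. In Section 6 we supply one, at the price of orthogonality within an eigenspace.

\begin{theorem}\label{vec}
Let $\varphi>0$. For $Z\in B_q(n,k)$ define a vector $v_Z$ by
\[
v_Z(X)=(-\varphi q^k)^{\dim(X\cap Z)-\dim X},\qquad X\in B_q(n).
\]
Then $M(\varphi,1)v_Z=(\varphi\,(k)_q-(n-k)_q)\,v_Z$, and the vectors $v_Z$, $Z\in B_q(n)$, form a basis.
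\end{theorem}

This basis is permuted by $GL(n,\F_q)$. At $q=\varphi=1$ the formula becomes $(-1)^{|X\sm Z|}$, the classical eigenbasis of the $n$-cube.

Our application concerns rooted spanning forests. Direct each edge of such a forest $F$ towards the root of its component. Let $k(F)$ be the number of components and $w(F)$ the product of the weights of the directed edges. For the weighted $n$-cube,
\begin{equation}\label{cube}
\sum_F t^{k(F)}w(F)=\prod_{J\seq[n]}\Big(t+\sum_{i\in J}(x_i+y_i)\Big).
\end{equation}
This is Bernardi's form {\bf\cite{be}} of a formula of Martin and Reiner {\bf\cite{mr}}. Now let $C_q(n)$ be the Hasse diagram of $B_q(n)$, and give the edge directed from $X$ to $Y$ the weight $M(x,y)(X,Y)$. For $I,J\seq[n]$ with $|I|+|J|=n$, set $h_i=i-|I\cap[i]|-|J\cap[i]|$ and
\begin{equation}\label{mult}
m(I,J)=\prod_{i\in I\cup J}q^{h_i}\prod_{i\in[n]\sm(I\cup J)}(q^{h_i}-1).
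\end{equation}
For flag weights and $I=\{i_1<i_2<\cdots\}$, write $x[I]=x_{i_1}+qx_{i_2}+q^2x_{i_3}+\cdots$, and similarly for $y$. In Section 7 we deduce the following from Theorem \ref{main}.

\begin{theorem}\label{forest}
For weights as in Theorem \ref{main}, the rooted spanning forests of $C_q(n)$ satisfy
\[
\sum_F t^{k(F)}w(F)=\prod_{Z\in B_q(n)}\big(t+x(V)-x(Z^\perp)+y(Z)\big).
\]
For flag weights the product equals
\[
\prod_{|I|+|J|=n}\big(t+x(V)-x[I]+y[J]\big)^{m(I,J)}.
\]
\end{theorem}

At $q=1$ the exponent $m(I,J)$ is $1$ if $I=[n]\sm J$ and $0$ otherwise, so the last product becomes (\ref{cube}). For $x=y=1$, the coefficient of $t$ is the count of rooted spanning trees in {\bf\cite{gs}}.

\section{A block triangular form of $M(x,y)$}

The weights in this section are arbitrary. For a finite set $S$, let $\C[S]$ be the space of complex column vectors indexed by $S$, with $S$ as its standard basis. We shall use the $q$-binomial theorem
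\begin{equation}\label{qbt}
\sum_{j=0}^d\qb{d}{j}q^{\binom j2}z^j=\prod_{i=0}^{d-1}(1+q^iz).
\end{equation}
Define four $B_q(n)\times B_q(n)$ matrices:
\begin{itemize}
\item $E(x)$ is diagonal, with entry $x(X)$ at $X$.
\item $\Phi$ is diagonal, with entry $\Phi(X)=(-1)^kq^{\binom k2}$ at $X\in B_q(n,k)$.
\item $\zeta(X,Z)$ is $1$ if $X\seq Z$ and $0$ otherwise.
\item $K(Z',Z)$ is $1$ if $Z'\cap Z=0$ and $0$ otherwise.
\end{itemize}
Part (i) of the next lemma is the usual diagonalization of a walk on a semilattice (see Brown {\bf\cite{br}}), and part (iii) is a case of the factorization of Lindstr\"om and Wilf {\bf\cite{l,w}}. For constant weights, triangular forms of $M(x,y)$ are also given by the split bases of {\bf\cite{t2}}.

\begin{lemma}\label{basic}
(i) $M(x,0)\,\zeta=\zeta E(x)$.

(ii) $\Phi M(x,y)\Phi^{-1}=-M(y,x)^{\sf T}$.

(iii) $K=\zeta^{\sf T}\Phi\zeta$. In particular, $K$ is invertible.
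\end{lemma}

\pf (i) For any vector $f$ we have
\begin{equation}\label{up}
(M(x,0)f)(X)=\sum_p x_pf(X+p).
\end{equation}
Take $f$ to be column $Z$ of $\zeta$. The sum is $x(Z)$ if $X\seq Z$ and $0$ otherwise.

(ii) If $X$ covers $Y$ then $\Phi(X)/\Phi(Y)=-q^{\dim Y}$. Now compare entries in (\ref{def}).

(iii) The $(Z',Z)$ entry on the right is $\sum_{X\seq Z'\cap Z}\Phi(X)$. Apply (\ref{qbt}) with $z=-1$. \eprf

Let $E_k(x)$ be the restriction of $E(x)$ to $\C[B_q(n,k)]$, and let
\[
K_k:\C[B_q(n,k)]\to\C[B_q(n,n-k)]
\]
send a subspace to the sum of its complements.

\begin{theorem}\label{block}
Each $K_k$ is invertible. Put
\[
G_k(y)=K_k^{-1}E_{n-k}(y)K_k,\qquad M_k(x,y)=E_k(x)-G_k(y).
\]
Then $\zeta^{-1}M(x,y)\zeta$ is block triangular, with diagonal blocks $M_k(x,y)$, $0\le k\le n$.
\end{theorem}

\pf By parts (i) and (ii) of Lemma \ref{basic},
\[
\zeta^{\sf T}\Phi M(0,y)=-\zeta^{\sf T}M(y,0)^{\sf T}\Phi=-E(y)\zeta^{\sf T}\Phi.
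\]
Since $M(x,y)=M(x,0)+M(0,y)$, parts (i) and (iii) now give
\[
\zeta^{-1}M(x,y)\zeta=E(x)-K^{-1}E(y)K.
\]
The invertible matrix $K$ maps $\bigoplus_{j\ge k}\C[B_q(n,j)]$ into $\bigoplus_{j\le n-k}\C[B_q(n,j)]$. These spaces have equal dimension, so the map is onto. The maps induced on successive quotients are therefore invertible, and they are the $K_k$. Both filtrations are preserved by diagonal matrices, and the result follows. \eprf

\section{A decomposition of $\C[B_q(n,k)]$}

For a subspace $N$ of $V$, let $E_a^N(x)$, $G_a^N(y)$ and $K_a^N$ be the operators of Section 2 formed in $N$, with the weights restricted to $N$. Given a subspace $W$, call a weight {\em $W$-periodic} if its value at a point $p\notin W$ depends only on $p+W$.

We decompose $\C[B_q(n,k)]$ under the group of linear maps that act trivially on $W$ and on $V/W$. When $W$ is a hyperplane this is the decomposition behind the Goldman--Rota identity {\bf\cite{s1}}, which is used in {\bf\cite{gs}}. Here we need an arbitrary $W$; compare Dunkl {\bf\cite{d}}.

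\begin{theorem}\label{dec}
Let $W$ be a subspace of $V$. There is a basis of $\C[B_q(n,k)]$ in which, for all $W$-periodic $x,y$, the operators $E_k(x)$ and $G_k(y)$ are block triangular, with corresponding diagonal blocks of the form
\[
E_a^N(x)\otimes I+I\otimes E',\qquad G_a^N(y)\otimes I+I\otimes G',
\]
where $N\seq W$ and $0\le a\le\dim N$. If $x$ has a constant value $\xi$ outside $W$, then $E'$ is a fixed multiple of $\xi I$. The same holds for $y$ and $G'$.
\end{theorem}

\pf Write $V=W\oplus W'$. For $\phi\in\Hom(W',W)$ define $h_\phi(w+w')=w+\phi(w')+w'$. These maps form an abelian group $H$. We proceed in four steps.

(i) Attach to a subspace $Z$ the pair $(A,B)$, where $A=Z\cap W$ and $B$ is the projection of $Z$ to $W'$. The subspaces with a given pair form the $H$-orbit of $A\oplus B$. Each point of $B$ is the projection of $q^{\dim A}$ points of $Z$. So on this orbit a $W$-periodic weight has the constant total
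\begin{equation}\label{tot}
x(Z)=x(A)+q^{\dim A}x(B).
\end{equation}

(ii) Fix a nontrivial additive character $\epsilon$ of $\F_q$. The characters of $H$ are $\chi_\psi(h_\phi)=\epsilon(\tr(\psi\phi))$, for $\psi\in\Hom(W,W')$. Fix $\psi$, with kernel $N$ and image $R$, and put
\[
\nu=\dim N,\qquad \nu'=\dim W'/R,\qquad \rho=\dim R,
\]
so that $n=\nu+\nu'+2\rho$. The map $h_\phi$ fixes $A\oplus B$ if and only if $\phi(B)\seq A$. Such $\phi$ are spanned by those with image in $A$ and those vanishing on $B$. Hence $\chi_\psi$ is trivial on the stabilizer exactly when $A\seq N$ and $B\supseteq R$. The $\chi_\psi$-isotypical component of $\C[B_q(n)]$ thus has the basis
\[
e(A,B)=\sum_{h\in H}\overline{\chi_\psi(h)}\,h(A\oplus B),\qquad A\seq N,\quad R\seq B\seq W'.
\]
Let $\cU(a,b)$ be the span of those $e(A,B)$ with $\dim A=a$ and $\dim B/R=b$. We view it as a tensor product, by identifying $e(A,B)$ with $A\otimes B/R$. The isotypical component of $\C[B_q(n,k)]$ is the sum of the $\cU(a,b)$ with $a+b=k-\rho$. That of $\C[B_q(n,n-k)]$ is the sum of the corresponding spaces $\cU(\nu-a,\nu'-b)$, which have the same dimensions. Since $K_k$ is invertible and commutes with $H$, it maps the first component onto the second.

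(iii) Suppose $e(A',B')$ occurs in $K_ke(A,B)$. Then the two orbits contain complementary subspaces, so
\begin{equation}\label{supp}
A\cap A'=0,\qquad B+B'=W'.
\end{equation}
In particular $\dim A'\le\nu-\dim A$. Thus, for each $a_0$,
\[
K_k\Big(\bigoplus_{a\ge a_0}\cU(a,b)\Big)\seq\bigoplus_{a\ge a_0}\cU(\nu-a,\nu'-b),\qquad b=k-\rho-a,
\]
and equality holds by dimension. By (\ref{tot}), every $e(A,B)$ is an eigenvector of $E(x)$ and $E(y)$. So $E_k(x)$ and $G_k(y)$ preserve the spaces $\bigoplus_{a\ge a_0}\cU(a,b)$. On successive quotients $K_k$ induces isomorphisms
\[
\overline K:\cU(a,b)\to\cU(\nu-a,\nu'-b).
\]

(iv) By (\ref{supp}), an entry of $\overline K$ vanishes unless $A,A'$ are complementary in $N$ and $B/R,B'/R$ are complementary in $W'/R$. Consider the pairs $(g,g')\in GL(W)\times GL(W')$ with $\psi g=g'\psi$. Such a pair commutes with $K_k$, normalizes $H$ and fixes $\chi_\psi$, so it sends $e(A,B)$ to $e(gA,g'B)$. These pairs induce all of $GL(N)\times GL(W'/R)$, as one sees by taking $g$ trivial on a complement of $N$ and $g'$ trivial on $R$. The remaining entries of $\overline K$ are therefore all equal. So $\overline K$ is a nonzero multiple of $K_a^N\otimes K'$, where $K'=K_b^{W'/R}$.

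By (\ref{tot}), the diagonal blocks on $\cU(a,b)$ now have the stated form, with
\[
E'=q^a\operatorname{diag}(x(B)),\qquad G'=q^{\nu-a}(K')^{-1}\operatorname{diag}(y(B'))K'.
\]
Here $B$ runs over subspaces of $W'$ of one fixed dimension, and so does $B'$. This gives the last assertion. \eprf

Note that if $(x,y)$ is layered along $(V_i)$, then its restriction to any subspace $N$ is layered along $(N\cap V_i)$.

\begin{corollary}\label{tri}
If $(x,y)$ is layered, then $E_k(x)$ and $G_k(y)$ are simultaneously triangularizable for every $k$.
\end{corollary}

\pf We use induction on the length $r$ of the chain. If $r\le1$, one of the two operators is scalar. Otherwise apply Theorem \ref{dec} with $W=V_{r-1}$. In each diagonal block, $E_a^N(x)$ and $G_a^N(y)$ are simultaneously triangularizable by induction. So are $E'$ and $G'$, because one of them is scalar. The tensor product of the two bases triangularizes the block. \eprf

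\section{Eigenvalues of $M(x,y)$}

It remains to find how the diagonal entries of the two triangular matrices in Corollary \ref{tri} are paired. Fix $k$. A pair $(Z,Z')\in B_q(n,k)\times B_q(n,n-k)$ is {\em complementary} if $Z\oplus Z'=V$, and {\em orthogonal} if $Z'=Z^\perp$. All random choices below are uniform.

\begin{lemma}\label{joint}
Let $(x,y)$ be layered. A random eigenvalue of $M_k(x,y)$, counted with multiplicity, has the same distribution as $x(Z)-y(Z')$ for a random complementary pair $(Z,Z')$.
\end{lemma}

\pf Let $d$ be the number of complements of a $k$-dimensional subspace. The group $GL(V)$ commutes with $K_k^{-1}$ and is transitive on complementary pairs, so the entry $K_k^{-1}(Z,Z')$ is the same for all such pairs. The diagonal of $K_k^{-1}K_k=I$ shows that it is $1/d$.

Let $(\alpha_s,\beta_s)$ be the pairs of diagonal entries in a simultaneous triangular form of $E_k(x)$ and $G_k(y)$. For all $i,j\ge0$,
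\[
\sum_s\alpha_s^i\beta_s^j=\tr\big(E_k(x)^iK_k^{-1}E_{n-k}(y)^jK_k\big)=\frac1d\sum_{Z\oplus Z'=V}x(Z)^iy(Z')^j.
\]
By interpolation, a finitely supported measure on $\C^2$ is determined by these moments. The eigenvalues of $M_k(x,y)$ are the $\alpha_s-\beta_s$, and the lemma follows. \eprf

The set of {\em pivots} of a subspace $X$ is
\[
P(X)=\{i\in[n]:X\cap\F_q^i\ne X\cap\F_q^{i-1}\}.
\]
The count of orthogonal pairs below is closely related to the count of subspaces by Motzkin paths due to Farley and Srinivasan {\bf\cite{fs}}. We give a direct proof.

\begin{lemma}\label{piv}
Let $I,J\seq[n]$ with $|I|=k$ and $|J|=n-k$. The probability that $P(Z)=I$ and $P(Z')=J$ equals $m(I,J)/\qb nk$, both for a random complementary pair and for a random orthogonal pair.
\end{lemma}

\pf The numbers $h_i$ in (\ref{mult}) form a path from $h_0=0$ to $h_n=0$. Step $i$ rises by $1$ if $i\notin I\cup J$, falls by $1$ if $i\in I\cap J$, and is level otherwise. For either kind of pair, $\dim(Z\cap\F_q^i)+\dim(Z'\cap\F_q^i)\le i$. So if some $h_i<0$, both probabilities vanish. In that case the path has a rise ending at height $0$, and $m(I,J)=0$ as well. Assume from now on that all $h_i\ge0$.

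(a) {\em Complementary pairs.} By transitivity we may fix the pair and compute pivots with respect to a random complete flag $F_n\supset\cdots\supset F_0$. Given $F_i$, choose $F_{i-1}$ as the kernel of a random nonzero functional on $F_i$. Suppose the pivots greater than $i$ are as prescribed. Then $Z\cap F_i$ and $Z'\cap F_i$ have dimensions $a=|I\cap[i]|$ and $b=|J\cap[i]|$, and their direct sum has codimension $h_i$ in $F_i$. Now $i$ is a pivot of $Z$ exactly when the functional is nonzero on $Z\cap F_i$, and likewise for $Z'$. Of the $q^i-1$ functionals, the number with the prescribed behavior is
\[
q^{h_i}-1,\qquad q^{h_i}(q^a-1),\qquad q^{h_i}(q^b-1),\qquad q^{h_i}(q^a-1)(q^b-1),
\]
according as $i$ lies in neither set, in $I$ only, in $J$ only, or in both. Multiplying over $i$, the probability is
\[
m(I,J)\,\frac{\prod_{a=1}^k(q^a-1)\prod_{b=1}^{n-k}(q^b-1)}{\prod_{i=1}^n(q^i-1)}=m(I,J)\Big/\qb nk.
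\]

(b) {\em Orthogonal pairs.} We build the mutually orthogonal subspaces $Z\cap\F_q^i$ and $Z'\cap\F_q^i$ for $i=1,\ldots,n$ in turn. Let $A,B$ be the subspaces at stage $i-1$, and take $\perp$ inside $\F_q^{i-1}$. The spaces $B^\perp/A$ and $A^\perp/B$ have dimension $h=h_{i-1}$, and the form pairs them perfectly.

If $i\notin I\cup J$ there is nothing to choose. If $i$ is in $I$ only, we adjoin to $A$ a vector $e_i+u$ with $u\in B^\perp/A$, in $q^h$ ways. The same count holds if $i$ is in $J$ only. If $i\in I\cap J$, we adjoin $e_i+u$ to $A$ and $e_i+v$ to $B$, where $u\in B^\perp/A$, $v\in A^\perp/B$ and $u\cdot v=-1$. This can be done in $(q^h-1)q^{h-1}$ ways.

The path has as many falls from height $h$ as rises to height $h$. Moving each factor $q^h-1$ from a fall to a rise, we find that $m(I,J)$ of the $\qb nk$ orthogonal pairs have the prescribed pivots. \eprf

\noi{\bf Proof of Theorem \ref{main}} By Theorem \ref{block} and Lemma \ref{joint}, it suffices to show that $x(Z)-y(Z')$ has the same distribution on complementary pairs as on orthogonal pairs. Define the {\em type} of a pair to be the list of the numbers $\dim(Z\cap V_i)$ and $\dim(Z'\cap V_i)$. We make three observations.

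(i) The pivots determine the type. By Lemma \ref{piv}, the type has the same distribution for both kinds of pairs.

(ii) The weight $x$ induces a weight $x^{(i)}$ on $V_i/V_{i-1}$. If $Z_i$ is the image of $Z\cap V_i$ in this quotient, then
\[
x(Z)=\sum_iq^{\dim(Z\cap V_{i-1})}x^{(i)}(Z_i),
\]
and similarly for $y(Z')$. For each $i$, one of $x^{(i)},y^{(i)}$ is constant. So, once the type is fixed, the $i$th term of $x(Z)-y(Z')$ depends on only one of $Z_i,Z_i'$.

(iii) The block diagonal group $\prod_iGL(n_i-n_{i-1},\F_q)$ acts on complementary pairs by $(Z,Z')\mapsto(gZ,gZ')$, and on orthogonal pairs by $(Z,Z')\mapsto(gZ,(g^{-1})^{\sf T}Z')$. Both actions preserve the type. Hence, given the type, the subspaces singled out in (ii), one for each $i$, are independent and uniformly distributed among the subspaces of their dimension. This holds for both kinds of pairs.

The two distributions therefore agree, and the eigenvalues are the numbers $x(Z)-y(Z^\perp)$. Replacing $Z$ by $Z^\perp$ gives the theorem. \eprf

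\section{Weights with linear eigenvalues}

In this section we prove Theorem \ref{conv}. We assume $n\ge2$, since otherwise every pair is layered. For the necessity of the layered condition we use only the block $M_1(x,y)$, which is indexed by points. We begin by computing it.

\begin{lemma}\label{pts}
For distinct points $a,b$ and any weight $y$,
\[
G_1(y)(a,a)=\frac{y(V)-y_a}{q},\qquad G_1(y)(b,a)=\frac{y(a+b)-y_a}{q}-y_b.
\]
\end{lemma}

\pf Let $G$ be the matrix with these entries. The identity $K_1G=E_{n-1}(y)K_1$ says that, for each hyperplane $X$, the sum $\sum_{b\notin X}G(b,a)$ is $0$ if $a\in X$ and is $y(X)$ otherwise. For each line $\ell$ through $a$ we have $\sum_{b\in\ell\sm a}G(b,a)=0$. If $a\in X$, then $V\sm X$ is a disjoint union of sets $\ell\sm a$, and the sum vanishes. If $a\notin X$, each line through $a$ meets $X$ in one point, and the sum is
\[
G(a,a)-\sum_{b\in X}G(b,a)=G(a,a)-\frac{y(V)-y_a}{q}+y(X)=y(X).
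\]
This proves the identity. \eprf

From now on $x,y$ are the generic weights of $\cS,\cT$. Given a block $T$ of $\cT$, with indicator function $1_T$, set $\kappa=|T|-\frac12$ and $L=\kappa I-qG_1(1_T)$. By Lemma \ref{pts},
\begin{equation}\label{L}
L(a,a)=1_T(a)-\tfrac12,\qquad L(a,b)=\sum_{p\in(a+b)\sm b}\big(1_T(a)-1_T(p)\big)\quad(a\ne b).
\end{equation}
Thus row $a$ of $L$ is nonnegative if $a\in T$ and nonpositive if $a\notin T$. For $a\ne b$, the entry $L(a,b)$ vanishes exactly when $1_T$ is constant on $(a+b)\sm b$.

\begin{lemma}\label{walk}
Suppose $M(x,y)$ splits. Let $S$ be a union of blocks of $\cS$, and let $i,j\ge1$. Then
\[
\sum L(p_1,p_2)L(p_2,p_3)\cdots L(p_{i+j},p_1)=0,
\]
the sum being over all sequences of $i+j$ points with exactly $i$ terms in $S$.
\end{lemma}

\pf Put $E=E_1(1_S)$ and $G=G_1(1_T)$. By Theorem \ref{block} and unique factorization, $\det(tI-M_1(x,y))$ is a product of linear forms. Specializing to $x=s1_S$, $y=1_T$ gives
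\[
\det(tI-sE+G)=\prod_h(t-\alpha_hs+\beta_h).
\]
The terms of top degree show that each $\alpha_h$ is $0$ or $1$. With $\lambda=t-s$ and $\mu=t$, it follows that $\det(\lambda E+\mu(I-E)+G)$ is a polynomial in $\lambda$ times a polynomial in $\mu$.

Let $D=uE+v(I-E)$, and substitute $\lambda=(u^{-1}-\kappa)/q$ and $\mu=(v^{-1}-\kappa)/q$. Then $I-DL=qD(\lambda E+\mu(I-E)+G)$, so $\det(I-DL)$ is a polynomial in $u$ times a polynomial in $v$. Hence the power series
\[
-\log\det(I-DL)=\sum_{m\ge1}\frac1m\tr\big((DL)^m\big)
\]
has no term $u^iv^j$. This is the assertion. \eprf

Define the {\em color} of a point to be $c(p)=(x_p,y_p)$. Two points are {\em opposed} if their colors differ in both coordinates. A set of points on which neither weight is constant contains an opposed pair. Indeed, take $p,p'$ with $x_p\ne x_{p'}$. If $y_p=y_{p'}$, then any point with another value of $y$ is opposed to one of them.

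We say that the {\em line condition} holds if every line on which neither weight is constant has a point, called {\em exceptional}, off which $c$ is constant. The exceptional point is then opposed to all other points of the line.

\begin{lemma}\label{line}
The line condition holds in each of the following cases.

(a) $M(x,y)$ splits, and either $q=2$ or one of $\cS,\cT$ refines the other.

(b) $q$ is prime, and the matrix of the restriction of $(x,y)$ to each line splits.
\end{lemma}

\pf It suffices to prove the following claim: if $S\in\cS$, $T\in\cT$, and neither $1_S$ nor $1_T$ is constant on a line $\ell$, then both are constant off a common point of $\ell$. For a line has at least three points, so this point is determined by $S$ alone and also by $T$ alone. If neither weight is constant on $\ell$, the point is therefore the same for all blocks $S,T$ that meet $\ell$.

Let $a\ne b$ be points of a line $\ell$, and let $\tau=|T\cap\ell|$. By (\ref{L}),
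\begin{equation}\label{two}
L(a,b)L(b,a)=\begin{cases}
(q+1-\tau)^2&\text{if $a,b\in T$,}\\
\tau^2&\text{if $a,b\notin T$,}\\
-(q-\tau)(\tau-1)&\text{otherwise.}
\end{cases}
\end{equation}
If $M(x,y)$ splits, then Lemma \ref{walk} with $i=j=1$ gives
\begin{equation}\label{sum}
\sum_{a\in S,\;b\notin S}L(a,b)L(b,a)=0.
\end{equation}

(a) We first show that $\tau\in\{0,1,q,q+1\}$ for every line. This is automatic if $q=2$. Otherwise, by Lemma \ref{basic}(ii), we may exchange $x$ and $y$ if necessary and assume that $\cS$ refines $\cT$. Then (\ref{sum}) holds with $S=T$. No term is positive, so every term vanishes, as required.

Now take any $S\in\cS$. All the products (\ref{two}) are nonnegative, so every term of (\ref{sum}) vanishes. If $1_T$ is not constant on $\ell$, it is constant off a point $e$, and (\ref{two}) is positive for any two points of $\ell\sm e$. Hence $1_S$ is constant on $\ell\sm e$.

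(b) We apply (\ref{sum}) with $V=\ell$. Let $n_{ij}$ count the points of $\ell$ at which $(1_S,1_T)=(i,j)$. Put $\alpha=n_{11}n_{00}$, $\beta=n_{10}n_{01}$ and $\bar\tau=q+1-\tau$. Since $(q-\tau)(\tau-1)=\tau\bar\tau-q$, equation (\ref{sum}) reads
\[
0=q(\alpha+\beta)+(n_{10}\tau-n_{11}\bar\tau)(n_{00}\tau-n_{01}\bar\tau)=q(\alpha+\beta)-(\alpha-\beta)^2.
\]
As $q$ is prime, $\alpha-\beta=dq$ for an integer $d$. Then $\alpha=qd(d+1)/2$ and $\beta=qd(d-1)/2$ are multiples of $q$. If neither indicator is constant, one of $\alpha,\beta$ is nonzero. It is a product of two positive integers with sum at most $q+1$, so these integers are $1$ and $q$. The claim follows. \eprf

In the next three lemmas we assume that $M(x,y)$ splits and that the line condition holds. If $a,b$ are opposed, exactly one of them is the exceptional point of $a+b$. Write $a\prec b$ if it is $a$. Thus $a\prec b$ means that $a,b$ are opposed and all points of $(a+b)\sm a$ have color $c(b)$.

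We now pass from lines to the whole space. For a single function, this kind of problem arises in the theory of flag maps of Bogomolov and Tschinkel {\bf\cite{bt}}. Our argument, which is for a pair of functions and covers $q=2$, starts from closed walks of length four.

\begin{lemma}\label{four}
If $a\prec b\prec u$ and $c(a)=c(u)$, then $y$ is constant on $(a+u)\sm a$.
\end{lemma}

\pf Note that $a\ne u$. Let $S\in\cS$ and $T\in\cT$ be the blocks containing $a$ and $u$. Neither contains $b$.

Suppose $p\in S$, $p'\notin S$ and $1_T(p)=1_T(p')$. By the line condition, either $y$ is constant on $p+p'$ or this line carries only the colors $c(p),c(p')$. In both cases $1_T$ is constant on it, so $L(p,p')=L(p',p)=0$.

Now consider a nonzero term in Lemma \ref{walk} with $i=j=2$. Its four positions can be divided into two cyclically adjacent pairs, each having one point in $S$ and one outside. By the previous paragraph, each pair has exactly one point in $T$. So exactly two of the four factors are negative, and the term is positive. Since the sum is zero, all terms vanish. In particular,
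\[
L(u,a)L(a,b)L(b,b)L(b,u)=0.
\]
The last three factors are nonzero, by (\ref{L}) and $a\prec b\prec u$. Hence $L(u,a)=0$, which means that $(a+u)\sm a\seq T$. \eprf

\begin{lemma}\label{plane}
Let $a\prec b$, and let $\ell$ be a line through $a$ such that $c$ is not constant on $\ell\sm a$. Then $b\notin\ell$, some point $u\in\ell\sm a$ is opposed to $b$, and all points of $(\ell+b)\sm\ell$ have color $c(b)$.
\end{lemma}

\pf Since $c$ is constant on $(a+b)\sm a$, we have $b\notin\ell$. Let $z$ be a point of the plane $\ell+b$ lying on neither $\ell$ nor $a+b$. We must find $u$ and show that $c(z)=c(b)$. For each $u\in\ell\sm a$, the line $z+u$ meets $a+b$ in a point $b_u$ different from $a,z,u$, and $c(b_u)=c(b)$. There are two cases.

(a) One weight is constant on $\ell$. This case uses only the line condition, which is symmetric, so suppose it is $y$. Choose $u,u'\in\ell\sm a$ with $x_u\ne x_{u'}$ and $x_u\ne x_b$. Since $y_u=y_a\ne y_b$, the point $u$ is opposed to $b$. So the line $z+u$ carries only the colors $c(u),c(b)$. If $c(z)=c(u)$, then the line $z+u'$ contains the opposed points $z,b_{u'}$ and has the three distinct colors $c(u),c(u'),c(b)$. This violates the line condition.

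(b) Neither weight is constant on $\ell$. The exceptional point $e$ of $\ell$ is not $a$. Choose $u\in\ell\sm\{a,e\}$. Then $c(u)=c(a)$, so $u$ is opposed to $b$. If $c(z)\ne c(b)$, then $a\prec b_u\prec u$. Since $y_e\ne y_u$, this contradicts Lemma \ref{four}. \eprf

\begin{lemma}\label{glob}
The restriction of $(x,y)$ to every subspace $X$ of $V$ is layered.
\end{lemma}

\pf We use induction on $\dim X$. We may assume that neither weight is constant on $X$. Then $X$ contains an opposed pair, so there is a point $b\in X$ for which $\cA=\{a\in X:a\prec b\}$ is nonempty. Let $W\ne0$ be the span of $\cA$. We establish three facts.

(i) {\em If $a\prec p$, $a'\prec p$ and $p'\in(a+p)\sm a$, then $a'\prec p'$.} Since $c(p')=c(p)$, the points $a',p'$ are opposed. Suppose $p'\prec a'$, and let $\ell=a'+p'$. Then $c$ is not constant on $\ell\sm a'$, so Lemma \ref{plane} applies to $a'\prec p$ and $\ell$. Thus $p\notin\ell$, and the line $p+p'$ meets $\ell$ only in $p'$. This line contains $a$. Hence $a\in(\ell+p)\sm\ell$ and $c(a)=c(p)$, a contradiction.

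(ii) {\em $W\ne X$.} Let the vector $v$ span $b$. Add to $v$, one at a time, vectors lying in members of $\cA$. By (i), each partial sum spans a point $p'$ with $a'\prec p'$ for all $a'\in\cA$. So $v+w\ne0$ for all $w\in W$, that is, $b\notin W$.

(iii) {\em The restrictions of $x,y$ to $X$ are $W$-periodic.} Let $a\in\cA$, and let $\ell\seq X$ be a line through $a$ such that $c$ is not constant on $\ell\sm a$. The point $u$ of Lemma \ref{plane} satisfies $u\prec b$, by the last assertion of that lemma. So $\ell=a+u\seq W$. It follows that adding a vector of $a$ to a vector of $X$ outside $W$ does not change the color of its span. Since $\cA$ spans $W$, (iii) follows.

Write $X=W\oplus W'$. By induction, the restrictions to $W$ and $W'$ are layered, along chains $(W_i)$ and $(W'_j)$. By (iii), each point of $X\sm W$ has the color of its projection to $W'$. So the restriction to $X$ is layered along the chain formed by the $W_i$ followed by the $W+W'_j$. \eprf

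\noi{\bf Proof of Theorem \ref{conv}} Suppose $(x,y)$ is layered. Then Theorem \ref{main} holds for all complex values of the indeterminates, and hence identically. So $M(x,y)$ splits, and the same is true for every restriction. The reverse implications in (i) and (ii) follow from Lemmas \ref{line} and \ref{glob}.

For (iii), write $q=ab$ with integers $a,b\ge2$, and first let $n=2$. Divide the $q+1$ points into three sets $S,T,R$ of sizes $a$, $b$ and $(a-1)(b-1)$. Take
\[
\cS=\{S,\;T\cup R\},\qquad \cT=\{T,\;S\cup R\}.
\]
Every block has at least two points, so neither weight is constant off a point. Hence $(x,y)$ is not layered.

The blocks $M_0$ and $M_2$ have size one, and adding constants to $x,y$ changes $M_1$ by a scalar matrix. So it is enough to show that $uE-vG$ has eigenvalues linear in $u,v$, where $E=E_1(1_S)$ and $G=G_1(1_T)$. Now $K_1$ sends each point to the sum of the others. On vectors of sum zero supported in $S$, $T$ or $R$ it acts as $-1$, and $uE-vG$ acts on them as $u$, $-v$ or $0$ respectively. Moreover $EG$ annihilates these vectors. An invariant complement is spanned by $1_S,1_T,1_R$. On it, $E$ and $G$ are idempotents of rank one, and by Lemma \ref{pts}
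\[
\tr(EG)=\sum_{p\in S}G(p,p)=ab/q=1.
\]
Thus on this complement $uE-vG$ has rank at most two and trace $u-v$, and its square has trace $(u-v)^2$. Its eigenvalues there are $u-v,0,0$. So $M(x,y)$ splits.

For $n>2$, use these partitions on $W=\F_q^2$ and add $V\sm W$ to each of them as a new block. The pair is not layered, since its restriction to $W$ is not. By Theorem \ref{dec}, each $M_k(x,y)$ is block triangular, with diagonal blocks $(E_a^N(x)-G_a^N(y))\otimes I$ plus a linear form times the identity, where $N\seq W$. These blocks split, by the case $n=2$ if $N=W$ and trivially otherwise. \eprf

\section{Eigenvectors of $M(\varphi,1)$}

This section uses only (\ref{qbt}), (\ref{up}) and the matrix $\zeta$ from the earlier sections.

\medskip
\noi{\bf Proof of Theorem \ref{vec}} Fix $Z\in B_q(n,k)$ and put $\theta=-1/(\varphi q^k)$. For $X\in B_q(n)$ let
\[
j=\dim X-\dim(X\cap Z)=\dim(X+Z)-k,
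\]
so that $v_Z(X)=\theta^j$. Adding a point to $X$ leaves $j$ unchanged for the $(k+j)_q$ points of $X+Z$. It raises $j$ by one for the other $q^{k+j}(n-k-j)_q$ points. By (\ref{up}),
\[
(M(\varphi,0)v_Z)(X)=\theta^j\big(\varphi\,(k+j)_q-q^j(n-k-j)_q\big).
\]
Passing to a hyperplane of $X$ lowers $j$ by one for the $(j)_q$ hyperplanes containing $X\cap Z$, and leaves it unchanged otherwise. Summing over the hyperplanes $Y$ of $X$, we get
\[
(M(0,1)v_Z)(X)=\sum_Y\big(v_Z(Y)-v_Z(X)\big)=-\theta^j(\varphi q^k+1)(j)_q.
\]
Add the two equations, and use $(k+j)_q-q^k(j)_q=(k)_q$ and $(j)_q+q^j(n-k-j)_q=(n-k)_q$. This gives the stated eigenvalue.

Next, $v_Z(X)$ depends only on $X+Z$. By M\"obius inversion in the interval $[Z,V]$, the vector $v_Z$ is a combination of the columns of $\zeta$ indexed by subspaces containing $Z$. The M\"obius function of an interval of rank $j$ is $(-1)^jq^{\binom j2}$, so by (\ref{qbt}) the coefficient of column $Z$ is
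\[
\sum_{j=0}^{n-k}\qb{n-k}{j}(-1)^jq^{\binom j2}\theta^j=\prod_{i=0}^{n-k-1}(1-q^i\theta)>0.
\]
The vectors $v_Z$ thus come from the columns of the invertible matrix $\zeta$ by an invertible triangular change of basis. \eprf

\section{Weighted count of rooted spanning forests in $C_q(n)$}

We use the forest version of the Matrix-Tree theorem (see Section 4 of {\bf\cite{be}}). Given a weighted directed graph, let $\Lambda$ be the matrix with zero row sums whose $(X,Y)$ entry, for $X\ne Y$, is minus the weight of the edge from $X$ to $Y$. The theorem states that
\[
\sum_Ft^{k(F)}w(F)=\det(tI+\Lambda),
\]
where $F$ runs over the rooted spanning forests, directed towards their roots.

\medskip
\noi{\bf Proof of Theorem \ref{forest}} All rows of $M(x,y)$ have sum $x(V)$, so for $C_q(n)$ we have $\Lambda=x(V)I-M(x,y)$. The first formula now follows from Theorem \ref{main}.

If $P(X)=\{i_1<i_2<\cdots\}$, then $X$ has exactly $q^{s-1}$ points in $\F_q^{i_s}\sm\F_q^{i_s-1}$, and these account for all its points. For flag weights this gives $x(X)=x[P(X)]$ and $y(X)=y[P(X)]$. By Lemma \ref{piv}, exactly $m(I,J)$ subspaces $Z$ have $P(Z^\perp)=I$ and $P(Z)=J$. Collecting these factors gives the second formula. \eprf

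\end{document}
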